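\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the optimal $\chi$-bound for $\ell$-holed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a graph \emph{$\ell$-holed} if it has no hole of length other than $\ell$.
Wang and Wu showed that for odd $\ell\ge 7$ every such graph $G$ satisfies
$\chi(G)\le\lceil\frac{\ell}{\ell-1}\omega(G)\rceil$, which is best possible.
We give a short proof of their theorem. It starts from the same structure theorem as theirs,
and replaces their case analysis by greedy colorings and one explicit permutation.
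\end{abstract}

\section{Introduction}

Graphs are finite and simple throughout. We write $\chi(G)$ for the chromatic number of $G$ and
$\omega(G)$ for its clique number. Following Gy\'arf\'as \cite{gyarfas}, a class of graphs is
\emph{$\chi$-bounded} if some function $f$, a \emph{binding function}, satisfies
$\chi(G)\le f(\omega(G))$ for all its members. The survey \cite{survey} gives an account of the subject.

A \emph{hole} is an induced cycle on four or more vertices. By a theorem of Erd\H{o}s \cite{erdos},
excluding finitely many hole lengths never gives a $\chi$-bounded class, but excluding one parity does.
Scott and Seymour \cite{odd} proved this for odd holes. Chudnovsky and Seymour \cite{even} proved that
graphs without even holes satisfy $\chi\le 2\omega-1$, and Huang, Zhou and Chang \cite{hzc} conjecture
that $\lceil 5\omega/4\rceil$ colors suffice for them. Optimal binding functions have been found for
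rings by Maffray, Penev and Vu\v{s}kovi\'c \cite{rings}, and for (cap, even hole)-free graphs, with or
without short odd holes, in \cite{cxx,dz,lsw}.

A graph is \emph{$\ell$-holed} when each of its holes has length $\ell$. For $\ell\ge7$ the structure
of these graphs was determined by Cook et al.\ \cite{cook}. They are perfect when $\ell$ is even, by
the Strong Perfect Graph Theorem \cite{spgt}. The odd case was settled by Wang and Wu.

\begin{theorem}[Wang and Wu \cite{ww}]\label{main}
If $\ell\ge7$ is odd and $G$ is $\ell$-holed, then
$\chi(G)\le\lceil\frac{\ell}{\ell-1}\omega(G)\rceil$.
\end{theorem}

Equality holds when each vertex of $C_\ell$ is replaced by a clique of size $t$. This graph has
$\ell t$ vertices, clique number $2t$, and no stable set of size more than $(\ell-1)/2$.

The purpose of this paper is to prove Theorem \ref{main} more simply. The only result we quote in the
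proof is the structure theorem of \cite{cook}, which is also the starting point of \cite{ww}. It leaves
two kinds of graphs, blow-ups of cycles and blow-ups of frameworks. The second kind consists of two
rooted trees, with comparable vertices made adjacent, joined by chains of cliques. Wang and Wu bound the
number of chains in a minimal counterexample and then color the remaining configurations one at a time.
We treat any number of chains at once. If $\ell\equiv3\pmod 4$, we color the trees by two greedy
procedures. If $\ell\equiv1\pmod4$, we color them by depth and apply a fixed involution to the colors
of one tree.

We keep from \cite{ww} the division according to $\ell$ modulo $4$, and the idea of extending a coloring
along a chain while permuting the colors of an end clique. In particular, Lemma \ref{extend} below is a
variant of \cite[Lemma 5.2]{ww}, with a different proof. Deng and Zhu \cite{dz} use a related lemma for
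chains whose consecutive cliques are complete to each other.

Section 2 states the structure theorem in the form we need, and Section 3 shows how to color a chain.
Section 4 deals with blow-ups of cycles. Section 5 deals with blow-ups of frameworks and concludes the
proof.

\section{Preliminary}

Given an odd integer $\ell\ge7$ and a non-null graph $G$, we put
\[
\omega=\omega(G),\qquad n=\frac{\ell-1}{2},\qquad d=\Big\lceil\frac{\omega}{2n}\Big\rceil,\qquad
q=\omega+d,\qquad h=\Big\lfloor\frac n2\Big\rfloor d .
\]
Thus $q=\lceil\frac{\ell}{\ell-1}\omega\rceil$. All colorings use the colors $[q]=\{1,\dots,q\}$.
We write $x^+=\max\{x,0\}$. Two disjoint vertex sets are \emph{complete} (\emph{anticomplete}) to each
other if all (none) of the edges between them are present. In a rooted tree, the ancestors of a vertex
do not include the vertex itself, and two vertices are \emph{comparable} if one is an ancestor of the
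other. A \emph{root path} is the vertex set of a path starting at the root, ordered from the root.
The root has \emph{depth} $1$.

\begin{definition}
Disjoint ordered cliques $(u_1,u_2,\dots)$ and $(v_1,v_2,\dots)$ are \emph{linked} if, whenever
$u_iv_j$ is an edge, so is $u_{i'}v_{j'}$ for all $i'\le i$ and $j'\le j$.
A \emph{chain} is a sequence of disjoint ordered cliques in which consecutive terms are linked. Its
edges are those inside a term or between consecutive terms. A \emph{blow-up of an $\ell$-cycle} is a
graph partitioned into ordered cliques $W_1,\dots,W_\ell$ such that cyclically consecutive cliques are
linked and all other pairs are anticomplete.
\end{definition}

For linked cliques, an edge $u_iv_j$ makes $\{u_1,\dots,u_i,v_1,\dots,v_j\}$ a clique. Hence
\begin{equation}\label{sum}
u_iv_j\in E(G)\quad\Longrightarrow\quad i+j\le\omega .
\end{equation}

Blow-ups of $\ell$-frameworks are defined in \cite[Section 1]{cook}. We need only the following part of
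that definition, together with (F2), which is observation 1.1 there. Such a graph $G$ comes with
integers $0\le m<k$, disjoint rooted trees $T$ and $S$ with roots $a_0$ and $b_k$, and disjoint paths
$P_1,\dots,P_k$. The path $P_i$ has $n$ vertices and meets the trees only in its ends $a_i\in V(T)$ and
$b_i\in V(S)$. The set $V(G)$ is partitioned into nonempty ordered cliques $W_t$, one for each vertex
$t$ of these trees and paths, and $W_t=\{t\}$ when $t$ lies on no $P_i$. Moreover:

\begin{itemize}
\item[(F1)] The vertices $a_0,\dots,a_m$ lie in this order on a root path of $T$, and
$a_{m+1},\dots,a_k$ are leaves of $T$. The vertices $b_k,\dots,b_{m+1}$ lie in this order on a root
path of $S$, and $b_1,\dots,b_m$ are leaves of $S$.
\item[(F2)] For $1\le i\le m<j\le k$, either $a_i$ is an ancestor of $a_j$, or $b_j$ is an ancestor of
$b_i$, but not both.
\item[(F3)] If $t,t'$ are adjacent on some $P_i$, then $W_t,W_{t'}$ are linked. If $t,t'$ are comparable
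in $T$ or in $S$, then $W_t,W_{t'}$ are complete to each other, except as allowed in (F4). All other
pairs are anticomplete.
\item[(F4)] For $j>m$, the ancestors of $a_j$ that come after its last ancestor in $\{a_0,\dots,a_m\}$,
ordered from the root, form a possibly empty clique that is linked, but not necessarily complete, to
$W_{a_j}$. The same holds for $b_i$ with $i\le m$, using the set $\{b_{m+1},\dots,b_k\}$.
\end{itemize}

\begin{lemma}[Cook et al.\ \cite{cook}]\label{structure}
For odd $\ell\ge7$, every non-null $\ell$-holed graph that has neither a clique cutset nor a universal
vertex is a blow-up of an $\ell$-cycle or of an $\ell$-framework.
\end{lemma}

It is convenient to restate (F1)--(F4) so that the two trees play the same role.

\begin{lemma}\label{blocks}
Let $G$ be a blow-up of an $\ell$-framework. There are rooted trees $T^*,S^*$ on disjoint subsets of
$V(G)$, root paths $X$ of $T^*$ and $Y$ of $S^*$ (the \emph{spines}), disjoint intervals of the spines
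(the \emph{blocks}), and a chain $Z_0,\dots,Z_n$ with $Z_0=B$ for each block $B$, with these properties.
\begin{itemize}
\item[\rm(B1)] Two vertices of the same tree are adjacent in $G$ exactly when they are comparable, and
every tree vertex outside a block is complete or anticomplete to that block. The cliques
$Z_1,\dots,Z_{n-1}$ of all the chains partition the vertices outside the trees. Every edge of $G$ joins
two vertices of the same tree or belongs to one of the chains.
\item[\rm(B2)] The last clique $U_B:=Z_n$ of the chain of $B$ is a root path of the tree not containing
$B$. It has an initial segment $C_B$ that lies in the spine, is complete to $Z_{n-1}$, and contains
every block that meets $U_B$.
\item[\rm(B3)] For blocks $A\subseteq X$ and $B\subseteq Y$, exactly one of $A\subseteq U_B$ and
$B\subseteq U_A$ holds.
\end{itemize}
\end{lemma}

\begin{proof}
Delete the leaves $a_{m+1},\dots,a_k$ and $b_1,\dots,b_m$. Replace each remaining vertex $t$ of $T$ or
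$S$ by a path through $W_t$, with the children of $t$ attached at its last vertex. This gives $T^*$ and
$S^*$. Let $X$ and $Y$ be the root paths ending with $W_{a_m}$ and $W_{b_{m+1}}$. The blocks are
$W_{a_1},\dots,W_{a_m}$ and $W_{b_{m+1}},\dots,W_{b_k}$.

Each $P_i$ runs from the vertex of a block $B$ to a deleted leaf. Let $Z_0,\dots,Z_{n-1}$ be the cliques
along $P_i$, and let $U_B$ be the union of the cliques $W_t$ over the ancestors $t$ of that leaf. Let
$C_B$ be $U_B$ without the final segment described in (F4). Then $Z_{n-1}$ and $U_B$ are linked, (B1)
and (B2) follow from (F1), (F3) and (F4), and (B3) is (F2).
\end{proof}

By (B1), root paths are cliques, so all depths are at most $\omega$.

\section{Coloring of chains}

A \emph{listing} is an ordering $\pi=(\pi(1),\dots,\pi(q))$ of all the colors, and $\pi[i]$ denotes the
set of its first $i$ entries. A \emph{swap} exchanges two entries. A colored ordered clique
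\emph{follows} $\pi$ if its $i$th vertex has color $\pi(i)$ for every $i$.

\begin{lemma}\label{swap}
Let $Z_0,\dots,Z_{2r}$ be a chain in $G$, and let $\pi,\pi'$ be listings that differ by at most $rd$
swaps. Then the chain has a proper coloring in which $Z_0$ follows $\pi$ and $Z_{2r}$ follows $\pi'$.
\end{lemma}

\begin{proof}
Choose listings $\pi=\pi_0,\pi_1,\dots,\pi_r=\pi'$, each obtained from the previous one by at most $d$
swaps, and let $Z_{2i}$ follow $\pi_i$. Color each $Z_{2i-1}$ greedily in its order. By \eqref{sum},
the neighbors of its $j$th vertex in the two adjacent cliques have colors in
$\pi_{i-1}[\omega-j]\cup\pi_i[\omega-j]$. A swap brings at most one new color into an initial segment,
so this set has size at most $\omega-j+d$. Together with the $j-1$ earlier vertices of $Z_{2i-1}$, at
most $q-1$ colors are forbidden.
\end{proof}

\begin{lemma}\label{extend}
Let $Z_0,\dots,Z_n$ be a chain in $G$ with $Z_n$ properly colored, and let $\Gamma$ be a set of
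$b=|Z_0|$ colors. Suppose that
\begin{itemize}
\item[\rm(1)] $n$ is odd, and at most $h$ of the first $\omega-b$ vertices of $Z_n$ have colors in
$\Gamma$; or
\item[\rm(2)] $n$ is even, and $Z_n$ follows a listing $\pi$ with $|\Gamma\setminus\pi[b]|\le h$.
\end{itemize}
Then the coloring extends to a proper coloring of the chain in which $Z_0$ has color set $\Gamma$.
\end{lemma}

In (1), ``the first $\omega-b$ vertices'' means all of $Z_n$ if $|Z_n|<\omega-b$.

\begin{proof}
(1) List the colors of $Z_n$ in order, and then the other colors with those of $\Gamma$ last. At least
$\omega-b$ colors lie outside $\Gamma$. So this listing $\pi$ has $|\Gamma\cap\pi[\omega-b]|\le h$, and
at most $h$ swaps turn it into a listing $\pi'$ with $\Gamma\cap\pi'[\omega-b]=\emptyset$. By Lemma
\ref{swap} we can color $Z_1,\dots,Z_n$ so that $Z_1$ follows $\pi'$. Give $Z_0$ the colors of $\Gamma$
in the reverse of their order in $\pi'$. The color of its $i$th vertex has position at least
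$(\omega-b)+(b-i+1)=\omega-i+1$ in $\pi'$. By \eqref{sum}, no neighbor in $Z_1$ has this color.

(2) At most $h$ swaps turn $\pi$ into a listing $\pi'$ with $\pi'[b]=\Gamma$. Apply Lemma \ref{swap}.
\end{proof}

\section{Coloring of blow-ups of cycles}

\begin{lemma}\label{cycle}
If $G$ is a blow-up of an $\ell$-cycle, then $\chi(G)\le q$.
\end{lemma}

\begin{proof}
Let $\pi=(1,\dots,q)$, and obtain $\pi'$ by reversing its first $\omega$ entries. This takes
$\lfloor\omega/2\rfloor\le nd$ swaps. Since $\ell=2n+1$, Lemma \ref{swap} colors the chain
$W_1,\dots,W_\ell$ so that $W_1$ follows $\pi$ and $W_\ell$ follows $\pi'$. The $i$th vertex of $W_1$
has color $i$, and the $j$th vertex of $W_\ell$ has color $\omega+1-j$. If they are adjacent, these
colors differ by \eqref{sum}.
\end{proof}

\section{Coloring of blow-ups of frameworks}

This section is devoted to the next lemma.

\begin{lemma}\label{framework}
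If $G$ is a blow-up of an $\ell$-framework, then $\chi(G)\le q$.
\end{lemma}

We use the notation of Lemma \ref{blocks}. A \emph{tree coloring} is a proper coloring $c$ of
$G[V(T^*)\cup V(S^*)]$. A block $B$ is \emph{extendable} if its chain has a proper coloring that agrees
with $c$ on $U_B$ and has color set $c(B)$ on $B$.

\begin{lemma}\label{glue}
If every block is extendable under some tree coloring $c$, then $\chi(G)\le q$.
\end{lemma}

\begin{proof}
For each block, color the cliques $Z_0,\dots,Z_{n-1}$ of its chain as in its extension, and keep $c$ on
all other vertices. On the trees this only permutes colors within blocks, so the trees stay properly
colored by (B1). It remains to check the edges between $Z_{n-1}$ and $U_B$. By (B2), colors on $U_B$
have only been permuted within $C_B$, which is complete to $Z_{n-1}$. So these edges are properly
colored too.
\end{proof}

\subsection{The case $\ell\equiv3\pmod4$}

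Here $n\ge3$ is odd, so
\[
\omega\le4h+2d\qquad\text{and}\qquad d\le h .
\]
For a block $B$, let $F_B$ be the longer of two initial segments of $U_B$, namely $C_B$ and the first
$\omega-|B|$ vertices of $U_B$. Let $N_B$ be the part of $F_B$ in the spine. The sets $N_B$ in a given
spine are initial segments of it, so they are nested. Since $C_B\subseteq N_B\subseteq U_B$, properties
(B2) and (B3) give, for blocks $A\subseteq X$ and $B\subseteq Y$,
\begin{equation}\label{either}
A\subseteq N_B\ \text{ and }\ B\cap N_A=\emptyset,\qquad\text{or}\qquad
B\subseteq N_A\ \text{ and }\ A\cap N_B=\emptyset .
\end{equation}
We first color the spines, and then the rest of the trees.

\begin{lemma}\label{spine}
The spines have a proper coloring $c$ such that every block $B$ satisfies
\[
|c(B)\cap c(N_B)|\le h+(|B|+|N_B|-\omega)^+ .
\]
\end{lemma}

\begin{proof}
Add dummy vertices to $X$ and $Y$ so that both have size $\omega$.

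\medskip\noindent\emph{The order of coloring.}
We color one block per round, keeping $N_B$ uncolored for as long as $B$ is uncolored. Among the
uncolored blocks, choose $A\subseteq X$ and $B\subseteq Y$ with $N_A$ and $N_B$ largest. By
\eqref{either} and symmetry, we may assume $B\cap N_A=\emptyset$. (If only one spine has uncolored
blocks, call it $Y$ and choose only $B$.) For every uncolored block $A'\subseteq X$ we then have
$B\cap N_{A'}=\emptyset$, and so $A'\subseteq N_B$ by \eqref{either}. Color the uncolored vertices of
$X\setminus N_B$, none of which is in a block, and then color $B$. This preserves our requirement, and
when $B$ is colored, the uncolored part of the other spine is exactly $N_B$. After the last round, color
the remaining vertices.

\medskip\noindent\emph{The choice of colors.}
Give $X$ the palette $\{1,\dots,\omega\}$ and $Y$ the palette $\{d+1,\dots,q\}$. Each vertex takes a
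color out of the palette of its spine. A color is \emph{shared} while it is in both palettes, so
$\omega-d$ colors are shared at the start. Let $x$ and $y$ be the current numbers of colored vertices in
$X$ and $Y$. When a block $B\subseteq Y$ is reached, it first \emph{pays}
\[
p=(\min\{|B|,x\}-h)^+,
\]
meaning that $p$ of its vertices take unshared colors. A block in $X$ does the same with $y$ in place of
$x$. Every other vertex, in a block or not, takes a shared color if one is left, and otherwise any color
of its palette.

When $B\subseteq Y$ is reached, $x=\omega-|N_B|$ and the palette of $X$ is the eventual set $c(N_B)$.
Therefore $|c(B)\cap c(N_B)|\le|B|-p\le h+(|B|-x)^+$, as required. We only have to show that each
payment can be made.

\medskip\noindent\emph{Payments are possible.}
Suppose that $B\subseteq Y$ is reached and $s$ colors are shared. If $s\le h$, the palette of $Y$ has at
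least $|B|-h$ unshared colors, which is enough. So let $s>h$. Let $z$ be the total paid so far, and let
$u=x+y-z$ be the number of other colored vertices. Each of these took a shared color, so
\[
u=\omega-d-s<3h+d\le4h .
\]
The palette of $Y$ has $\omega-y-s=x+d-z$ unshared colors, and $p\le(x-h)^+$. Thus it suffices to prove
$z\le h+d$.

Let $p_1,p_2,\dots$ be the positive payments made so far, and let $u_i$ be the value of $u$ just before
the $i$th of them. The block that paid $p_i$ has at least $p_i+h$ vertices, so it increased $u$ by at
least $h$. Just before the first payment $x+y=u_1$, so $0<p_1\le u_1-h$. As $u_1>h$ and $u<4h$, there
have been at most two positive payments. If there has been just one, then $z=p_1\le u-2h<h+d$.

If there have been two, then $p_1\le u-3h<d$. Once the block that paid $p_1$ was colored, both $x$ and
$y$ were at least $p_1+h$. Just before the second payment their sum was $u_2+p_1$, so both were at most
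$u_2-h$. Hence $p_2\le u_2-2h\le u-3h<d$, and $z<2d\le h+d$.
\end{proof}

\begin{lemma}\label{rest}
There is a tree coloring $c$ such that every block $B$ satisfies
\begin{equation}\label{overlap}
|c(B)\cap c(F_B)|\le h+(|B|+|F_B|-\omega)^+ .
\end{equation}
\end{lemma}

\begin{proof}
Start from Lemma \ref{spine}, which gives \eqref{overlap} whenever $F_B=N_B$. For every other block
$B$ we have $F_B\ne C_B$, so $|F_B|\le\omega-|B|$, and at most $h$ vertices of $N_B$ have colors in
$c(B)$. We color the remaining tree vertices in order of increasing depth, keeping at most $h$ colors of
$c(B)$ on $F_B$ for each such block.

Let $v$ be the next vertex and $t$ its depth. Call a block $B$ \emph{full} if $v\in F_B$ and $h$
ancestors of $v$ already have colors in $c(B)$. The vertex $v$ needs to avoid only the colors of its
$t-1$ ancestors and of the full blocks. This is possible if no block is full, since $t\le\omega$.
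Suppose that there are $r\ge1$ full blocks, of total size $\beta$. They lie in one spine, so
$\beta\le\omega\le4h+2d$. Each of them satisfies $t\le|F_B|\le\omega-|B|$, so $t\le\omega-\beta/r$.
The number of forbidden colors is therefore at most
\[
t-1+\beta-rh\ \le\ \omega-1+\Big(1-\frac1r\Big)(4h+2d)-rh
\ =\ q-1-\frac{(r-2)^2h-(r-2)d}{r}\ \le\ q-1,
\]
where the last step uses $d\le h$. So $v$ can be colored.
\end{proof}

Take $c$ as in Lemma \ref{rest}, and let $B$ be a block. If $|C_B|\le\omega-|B|$, then \eqref{overlap}
is hypothesis (1) of Lemma \ref{extend} with $\Gamma=c(B)$. Otherwise $F_B=C_B$. In that case, reorder
$C_B$ so that the vertices with colors in $c(B)$ come last. We still have a chain, because $C_B$ is
complete to $Z_{n-1}$. By \eqref{overlap}, at most $h$ of these vertices are among the first
$\omega-|B|$, so hypothesis (1) holds again. Thus every block is extendable, and Lemma \ref{glue} gives
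$\chi(G)\le q$.

\subsection{The case $\ell\equiv1\pmod4$}

Here $n$ is even, so $\omega\le4h$. Let $\sigma$ be the involution of $[q]$ that exchanges $i$ with
$2h+2i$ for each $i\ge1$ such that $2h+2i\le\omega$, and fixes everything else. Note that each such $i$
is at most $h$.

\begin{lemma}\label{involution}
Every interval $J=\{a+1,\dots,a+b\}\subseteq[\omega]$ satisfies $|\sigma(J)\setminus[b]|\le h$.
\end{lemma}

\begin{proof}
We may assume $b>h$. Call $t\in J$ \emph{bad} if $\sigma(t)>b$. A bad element is either at most $h$, or
a fixed point of $\sigma$ larger than $b$. If $a\le h$, then $J$ has at most $h-a$ elements of the first
kind and at most $a$ of the second.

Let $a>h$, and put $s=\max\{a,b\}$. Every bad element is now a fixed point $t$ with
$s<t\le\min\{2s,\omega\}$, and it is odd if $t>2h$. If $s\ge2h$, there are at most $h$ such numbers,
since $\omega\le4h$. If $s<2h$, there are at most $(2h-s)+(s-h)=h$.
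\end{proof}

Give a vertex of depth $t$ the color $t$ if it is in $T^*$, and the color $\sigma(t)$ if it is in $S^*$.
This is a tree coloring. Let $B$ be a block of size $b$, and let $J$ be its interval of depths. If
$B\subseteq Y$, then $c(B)=\sigma(J)$ and $U_B$ follows $\pi=(1,\dots,q)$. If $B\subseteq X$, then
$c(B)=J$ and $U_B$ follows $\pi=(\sigma(1),\dots,\sigma(q))$. As $\sigma$ is an involution, in both
cases
\[
|c(B)\setminus\pi[b]|=|\sigma(J)\setminus[b]|\le h .
\]
Every block is extendable by Lemma \ref{extend}(2), and Lemma \ref{glue} gives $\chi(G)\le q$.
This finishes the proof of Lemma \ref{framework}. \qed

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on $|V(G)|$, the null graph being trivial. The function
$f(w)=w+\lceil w/(\ell-1)\rceil$ satisfies $f(w)\ge f(w-1)+1$. If $G$ has a universal vertex, delete
it, apply induction, and give it a new color. If $G$ has a clique cutset, possibly empty, then $G$ is
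the union of two smaller induced subgraphs that meet in this clique. Color both by induction, and
permute the colors of one so that they agree on the clique. In all other cases, Lemmas \ref{structure},
\ref{cycle} and \ref{framework} give $\chi(G)\le f(\omega(G))$.
\end{proof}

Wang and Wu \cite{ww} conjecture that Theorem \ref{main} also holds for $\ell=5$. The arguments of
Sections 4 and 5.2 apply unchanged to blow-ups of $5$-cycles and $5$-frameworks. They do not settle the
conjecture, because Lemma \ref{structure} does not cover that length.

\end{document}
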